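\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Short proofs for the Mahler measure of resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of the principal results of D'Andrea and Lal\'{\i}n on sparse resultants. Their characterization of the resultants of Mahler measure zero follows from a sharp lower bound, obtained by convexity. Their trilogarithm formula for two trinomials follows from one application of Green's theorem in the real plane. The triviality of the Milnor symbol of a resultant follows from the fact that the terms of each equation add up to zero at the common root. This last argument also shows that the symbol is killed by $2$.
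\end{abstract}

\maketitle

\noindent{\small\textsc{Keywords.} Mahler measure, sparse resultant, amoeba, trilogarithm, Milnor $K$-theory.}

\section{Introduction}

Fix $n\geq1$ and finite sets $\A_i=\{a_{i1},\dots,a_{ik_i}\}\subset\Z^n$ for $i=0,\dots,n$. They are the supports of the system
\begin{equation}\label{syst}
F_i(t):=\sum_{j=1}^{k_i}x_{ij}t^{a_{ij}}=0,\qquad i=0,\dots,n,
\end{equation}
in the unknowns $t=(t_1,\dots,t_n)$. Write $X_i=(x_{i1},\dots,x_{ik_i})$ and $k=k_0+\dots+k_n$. Call a point of $\C^k$ \emph{solvable} if the corresponding system has a root in $(\C^*)^n$, and let $\X$ be the Zariski closure of the set of solvable points.

As in \cite{DL}, the family of supports is always \emph{essential}. This means that the differences $a_{ij}-a_{ij'}$ span a lattice of rank $n$, and that those coming from any $r\leq n$ of the supports span a lattice of rank at least $r$. In particular $k_i\geq2$. Then $\X$ is an irreducible hypersurface defined over $\Q$. Its primitive integral equation is the \emph{sparse resultant} $\Res=\Res_{\A_0,\dots,\A_n}$, which is homogeneous of some degree $D_i>0$ in each group $X_i$ (see \cite[Section 1]{Stu} and \cite{PS}). These are the only facts about resultants on which our theorems depend. We denote the Newton polytope of $\Res$ by $N(\Res)$.

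The \emph{Mahler measure} $m(P)$ of a nonzero polynomial in $r$ variables is the mean of $\log|P|$ over the torus $\TT^r=\{|z_1|=\dots=|z_r|=1\}$. Jensen's formula gives
\begin{equation}\label{jensen}
m(a+bz)=\log\max\{|a|,|b|\},
\end{equation}
and also shows that $m(P)\geq0$ if $P$ has integer coefficients. Put $\mu_r:=m(z_1+\dots+z_r)$. By (\ref{jensen}) we have $0=\mu_2<\mu_3\leq\mu_4\leq\cdots$. Smyth \cite{Smy} found that $\mu_3=\mathrm{L}'(\chi_{-3},-1)$.

Upper bounds for $m(\Res)$ were given by Sombra \cite{Som}. Exact values were studied by D'Andrea and Lal\'{\i}n \cite{DL}, who proved three principal theorems. We give a complete proof of each.

The first says that $m(\Res)=0$ exactly when $N(\Res)$ is a segment. The argument in \cite{DL} is brief, but it rests on Kronecker's theorem in several variables, due to Boyd, Lawton and Smyth, and on Sturmfels' classification of one-dimensional resultant polytopes. (For the former see \cite{Boy}, and \cite{Haj} for a recent proof using Ronkin functions.) In Section \ref{zero} we dispense with both results, and obtain the stronger statement $m(\Res)\geq D_i\mu_{k_i}$.

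The second expresses the Mahler measure of the resultant of two trinomials with the same support through four trilogarithms. In \cite{DL} this takes several pages of term-by-term integration. The simplest proof known to us is the later one of Lal\'{\i}n \cite[Section 4.1]{Lal}. It starts from Deninger's regulator formula and applies Stokes' theorem twice. Between the two applications it needs a computation with the five-term relation, and it ends with a study of a singular path of integration. The proof in Section \ref{three} uses none of this. Both earlier proofs parametrize the torus by triangles, and so do we. In logarithmic coordinates the triangles fill the amoeba of a line, as in the work of Passare \cite{Pas}; Gualdi and Sombra \cite{GS} computed a height by integrating a different piecewise linear function over this amoeba. The step we add is to take the \emph{radial} primitive of the integrand. It vanishes on the line where the integrand has its corner, and on the boundary of the amoeba it is the differential of the answer. In Section \ref{four} the same triangles give the four-dimensional example of \cite{DL}.

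The third says that the symbol formed by all the $x_{ij}$ vanishes in $K^M_k(\C(\X))\otimes\Q$, so that resultants are tempered. We know of no proof besides the original one, which passes to the hypersurface $z=\Res$ and to a finite extension of its function field, inducts on $n$ through the facet resultants in the Poisson formula, and returns by a tame symbol. From that proof we keep one idea, that among $n+1$ coordinates of a root two must coincide. In Section \ref{temp} we show that this suffices if one works on $\X$ itself.

The reduction to one variable in \cite[Theorem 4]{DL} is not needed and is not discussed here. Theorem numbers in \cite{DL} refer to the arXiv version.

\section{Resultants of Mahler measure zero}\label{zero}

The following statement contains \cite[Theorem 1]{DL}.

\begin{thm}\label{mt}
For every $i$ we have $m(\Res)\geq D_i\,\mu_{k_i}$. Moreover,
\[
m(\Res)=0\iff k_0=\dots=k_n=2\iff\dim N(\Res)=1.
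\]
\end{thm}

\begin{proof}
We may take $i=0$. For all values $\xi$ of $(X_1,\dots,X_n)$ outside a proper algebraic subset,
\begin{equation}\label{split}
\Res(X_0,\xi)=c\prod_{\nu=1}^{D_0}\Big(\sum_{j=1}^{k_0}\tau_\nu^{a_{0j}}x_{0j}\Big),
\end{equation}
where $c\in\C^*$ and the $\tau_\nu\in(\C^*)^n$ are common roots of $F_1,\dots,F_n$. This is a weak form of the Poisson formula \cite{PS}, and it can be seen directly. The points of $\X$ that are not solvable lie in a closed set of dimension at most $k-2$. So, for general $\xi$, each component of the hypersurface $\Res(X_0,\xi)=0$ has a solvable point lying on no other component. If $\tau$ is a root of that system, the hyperplane $F_0(\tau)=0$ lies in the hypersurface and contains the point. Hence it is the given component.

Let $c_j\in\Z[X_1,\dots,X_n]$ be the coefficient of $x_{0j}^{D_0}$ in $\Res$. By (\ref{split}), $c_j(\xi)=c\prod_\nu\tau_\nu^{a_{0j}}\neq0$.

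For any nonzero polynomial $P$, the Ronkin function $u\mapsto m(P(\e^{u_1}z_1,\dots,\e^{u_r}z_r))$ is convex on $\R^r$, because $\log|P|$ is plurisubharmonic (see \cite{PR}). For $P=z_1+\dots+z_r$ it is also symmetric, so it does not increase when each $u_j$ is replaced by the average of all of them. That is,
\[
m(b_1z_1+\dots+b_rz_r)\geq\mu_r+\frac1r\sum_j\log|b_j|\qquad(b_j\in\C^*).
\]
Apply this to each factor in (\ref{split}) and average over $\xi$ in the torus:
\[
m(\Res)\geq D_0\mu_{k_0}+\frac1{k_0}\sum_jm(c_j)\geq D_0\mu_{k_0}.
\]

If $k_0\geq3$, it follows that $m(\Res)>0$. Also $\dim N(\Res)\geq2$: no $c_j$ is zero, so the projection of $N(\Res)$ to the exponents of $X_0$ contains $k_0$ affinely independent points. The same holds if any other $k_i$ is at least $3$.

If all $k_i=2$, choose a relation $\sum_i\lambda_i(a_{i2}-a_{i1})=0$ in integers with $\gcd(\lambda_0,\dots,\lambda_n)=1$. By (\ref{syst}), $\prod_i(-x_{i1}/x_{i2})^{\lambda_i}=1$ on $\X$. Clearing denominators gives a binomial with coefficients $\pm1$. It is irreducible because the exponent vector is primitive, so it equals $\pm\Res$. Thus $m(\Res)=0$ and $\dim N(\Res)=1$.
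\end{proof}

\section{Dimensions two and three}\label{three}

We first note that the bound in Theorem \ref{mt} is attained.

\begin{prop}\label{two}
If $k_1=\dots=k_n=2$, then $m(\Res)=D_0\,\mu_{k_0}$.
\end{prop}

\begin{proof}
The vectors $a_{i2}-a_{i1}$, $1\leq i\leq n$, are linearly independent. So for $\xi$ in the torus the $\tau_\nu$ lie in $\TT^n$, and (\ref{split}) gives $m(\Res)=m(c_1)+D_0\mu_{k_0}$. For the same reason, $R[t_1^{\pm1},\dots,t_n^{\pm1}]/(F_1,\dots,F_n)$ is free of finite rank over $R=\Z[x_{ij}^{\pm1}:i\geq1]$. The norm of $F_0$ with respect to this algebra vanishes on $\X$, so it is a multiple of $\Res$ in $R[X_0]$. Its leading coefficient in $x_{01}$ is the norm of the unit $t^{a_{01}}$. Hence $c_1$ is a unit of $R$, and $m(c_1)=0$.
\end{proof}

Since $\dim N(\Res)=k-2n-1$ \cite[Theorem 6.1]{Stu}, dimension two is, up to reordering, the case $k_0=3$ of this proposition. The measure is then $D_0\,\mathrm{L}'(\chi_{-3},-1)$. In \cite[Theorems 2 and 3]{DL} the factor is printed as the sum of the degrees of the binomials, and it should be $D_0$. For example, $F_0=x_{01}+x_{02}t_1+x_{03}t_2$ and $F_i=x_{i1}t_i-x_{i2}$ $(i=1,2)$ have a resultant of measure $\mu_3$, not $2\mu_3$.

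We turn to two trinomials with a common support, a case of dimension three. Translating the support and dividing it by a common factor do not change $\X$, so we may take it to be $\{0,p,q\}$ with $0<p<q$ coprime.

For real $x$, the modified trilogarithm is
\[
P_3(x)=\re\Big(\Li_3(x)-\log|x|\,\Li_2(x)+\tfrac13\log^2|x|\,\Li_1(x)\Big),
\]
where $\Li_r$ is the analytic continuation of $\sum_{j\geq1}x^j/j^r$. It is continuous on $\R$ and satisfies $P_3(1/x)=P_3(x)$ \cite{Zag}. Let $u=\log|x|$ and $v=\log|1-x|$, with $x\neq0,1$. From $\re\Li_1=-v$ and $\dd\re\Li_r=\re\Li_{r-1}\dd u$ we get
\begin{equation}\label{dP}
\dd P_3(x)=-\tfrac13u\,(u\dd v-v\dd u),\qquad
\dd P_3(1-x)=\tfrac13v\,(u\dd v-v\dd u).
\end{equation}

\begin{thm}[{\cite[Theorem 6]{DL}}]\label{tri}
Let $\A=\{0,p,q\}$ be as above. Define $0<\varphi<1<\psi$ by $\varphi^q+\varphi^{q-p}=1$ and $\psi^q-\psi^{q-p}=1$. Then
\[
m(\Res_{\A,\A})=\frac2{\pi^2}\Big(qP_3(\psi^p)+pP_3(\psi^q)-qP_3(-\varphi^p)-pP_3(\varphi^q)\Big).
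\]
\end{thm}

Let the trinomials be $f_0+f_1t^p+f_2t^q$ and $g_0+g_1t^p+g_2t^q$, and let $\Delta=(\Delta_0,\Delta_1,\Delta_2)$ be the cross product of the coefficient vectors $f$ and $g$. The change of variables in the next lemma appears in \cite{DL} and \cite{Pas}.

\begin{lem}\label{triangles}
Let $(f,g)$ be uniformly distributed on $\TT^6$. Then $|\Delta_j|=2\sin\theta_j$, where $(\theta_0,\theta_1,\theta_2)$ is uniformly distributed among the positive triples with sum $\pi$. The point $(u,v)=(\log|\Delta_1/\Delta_0|,\log|\Delta_2/\Delta_0|)$ is distributed with constant density $2/\pi^2$ on the amoeba
\[
\Omega=\{(u,v)\in\R^2:\ |1-\e^u|<\e^v<1+\e^u\}.
\]
\end{lem}

\begin{proof}
The points $w_j=g_j/f_j$ are independent and uniform on the unit circle, and $|\Delta_0|=|w_1-w_2|$, and so on cyclically. Thus the $|\Delta_j|$ are the sides of an inscribed triangle. The opposite angles $\theta_j$ are half the three arcs, which gives the first claim.

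Draw a similar triangle with vertices $0,1,z$, where $\im z>0$, so that
\[
\log z=u+\ii\theta_2,\qquad\log(1-z)=v-\ii\theta_1.
\]
The shape of a triangle is determined by its angles and also by its sides. So $(\theta_1,\theta_2)\mapsto(u,v)$ is a bijection from a region of area $\pi^2/2$ onto $\Omega$. It preserves area, since the real part of $\dd\log z\wedge\dd\log(1-z)=0$ reads $\dd u\wedge\dd v=\dd\theta_1\wedge\dd\theta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
First,
\begin{equation}\label{res}
\pm\Res=\Delta_1^q-\Delta_0^{q-p}\Delta_2^p.
\end{equation}
Indeed, if $t$ is a common root then $\Delta$ is a multiple of $(1,t^p,t^q)$, so $\Res$ divides the right side. The $q$ roots of a general trinomial impose $q$ distinct linear conditions on the other one, as $\gcd(p,q)=1$. Hence $D_0,D_1\geq q$, and the quotient is an integer. It is $\pm1$, as one sees by taking $f=(1,0,0)$ and $g=(0,0,1)$.

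Multiplying $f_1$ and $g_1$ by $z\in\TT$ fixes the first term of (\ref{res}) and multiplies the second by $z^q$. Averaging over $z$ with (\ref{jensen}), we see that $m(\Res)$ is the mean of $\log\max\{|\Delta_1|^q,|\Delta_0|^{q-p}|\Delta_2|^p\}$. Since $m(\Delta_1)=0$, Lemma \ref{triangles} gives
\begin{equation}\label{area}
m(\Res)=\frac2{\pi^2}\iint_{\Omega^+}\ell\dd u\dd v,
\qquad \ell:=pv-qu,\quad\Omega^+:=\Omega\cap\{\ell>0\}.
\end{equation}

The boundary of $\Omega$ is traced by $\gamma(x)=(\log|x|,\log|1-x|)$ for real $x\neq0,1$. The function $\ell(\gamma(x))$ has derivative $((q-p)x-q)/(x(1-x))$, so it increases on $(-\infty,0)$ and decreases on $(0,1)$. It is negative for $x>1$. Its two zeros are
\begin{equation}\label{ends}
x_-=-\varphi^{-p},\quad x_+=\psi^{-p},\qquad\text{for which}\quad
1-x_-=\varphi^{-q},\quad1-x_+=\psi^{-q}.
\end{equation}
Therefore $\Omega^+$ is the tentacle of $\Omega$ along the negative $u$-axis, cut off by the line $\ell=0$. Its positively oriented boundary is $\gamma(x)$, with $x$ running from $x_-$ to $x_+$, followed by a segment of that line. The path goes out along the upper side of the tentacle for $x<0$ and returns along the lower side for $x>0$.

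Now put
\[
\omega=\tfrac13\,\ell\,(u\dd v-v\dd u).
\]
Then $\dd\omega=\ell\dd u\wedge\dd v$, the form $\omega$ vanishes on the line $\ell=0$, and by (\ref{dP})
\[
\gamma^*\omega=\dd\big(qP_3(x)+pP_3(1-x)\big).
\]
Apply Green's theorem to the bounded region $\Omega^+\cap\{u>-T\}$ and let $T\to\infty$. The cut $u=-T$ contributes $O(T^2\e^{-T})$, and $P_3$ is continuous at $0$ and $1$. Hence
\[
\iint_{\Omega^+}\ell\dd u\dd v=\Big[\,qP_3(x)+pP_3(1-x)\,\Big]_{x_-}^{x_+}.
\]
By (\ref{area}), (\ref{ends}) and $P_3(1/x)=P_3(x)$, this is the stated formula.
\end{proof}

\section{The example in dimension four}\label{four}

For $n=2$ and three supports equal to $\A=\{(0,0),(1,0),(0,1)\}$, the resultant is the generic $3\times3$ determinant. Its measure is found in \cite{DL} by integrating the dilogarithm formula of Cassaigne and Maillot \cite{Mai}. Only the well-known derivative of that formula is needed, and it is immediate from (\ref{jensen}).

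\begin{thm}[{\cite[Theorem 7]{DL}}]
$\displaystyle m(\Res_{\A,\A,\A})=\frac{9\zeta(3)}{2\pi^2}$.
\end{thm}

\begin{proof}
Expand the determinant along a row. By Lemma \ref{triangles}, we need the mean of $M=m(s_0z_0+s_1z_1+s_2z_2)$, where $s_j=2\sin\theta_j$.

For the sides $s_j$ of any triangle, $M$ is the mean of $\log\max\{s_0,|s_1-s_2z|\}$ over $z\in\TT$. The maximum is $s_0$ exactly when $|\arg z|\leq\theta_0$. Thus $\partial M/\partial\log s_0=\theta_0/\pi$, and likewise for $s_1$ and $s_2$. For $s_j=2\sin\theta_j$ this integrates to
\[
\pi M=h(\theta_0)+h(\theta_1)+h(\theta_2),\qquad h(\theta):=\int_0^\theta t\cot t\dd t.
\]
There is no additive constant, because both sides tend to $\pi\log2$ at $(0,\frac\pi2,\frac\pi2)$.

Each $\theta_j$ has density $2(\pi-\theta)/\pi^2$ on $(0,\pi)$. Integrating by parts twice and using the $L^2$ expansion $-\log(2\sin t)=\sum_{j\geq1}\cos(2jt)/j$, we find that the mean of $M$ is
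\begin{align*}
\frac3{\pi^3}\int_0^\pi t(\pi-t)^2\cot t\dd t
&=\frac3{\pi^3}\sum_{j\geq1}\frac1j\int_0^\pi(3t^2-4\pi t+\pi^2)\cos(2jt)\dd t\\
&=\frac3{\pi^3}\sum_{j\geq1}\frac{3\pi}{2j^3}=\frac{9\zeta(3)}{2\pi^2}.\qedhere
\end{align*}
\end{proof}

\section{The symbol of a resultant is trivial}\label{temp}

The Milnor ring $K^M_*(E)$ of a field $E$ is the tensor algebra of the group $E^*$ modulo the relations $\{a,1-a\}=0$. Here $\{a_1,\dots,a_r\}$ denotes the class of $a_1\otimes\dots\otimes a_r$. We use two basic consequences of the definition: $\{a,-a\}=0$, and the ring is graded commutative \cite[Section 1]{Mil}. In particular $2\{a,a\}=0$.

\begin{thm}\label{symbol}
In $K^M_k(\C(\X))$ we have
\[
2\,\{x_{01},\dots,x_{0k_0},\dots,x_{n1},\dots,x_{nk_n}\}=0.
\]
\end{thm}

Tensoring with $\Q$ gives \cite[Theorem 8]{DL}. All tame symbols of this element then vanish modulo torsion, so $\Res$ is tempered in the sense used there.

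We need the following lemma of Milnor \cite[Lemma 1.3]{Mil}, whose proof we include.

\begin{lem}\label{sum}
If $y_1,\dots,y_r\in E^*$ have sum zero, with $r\geq2$, then $\{y_1,\dots,y_r\}=0$.
\end{lem}

\begin{proof}
Let $s=y_1+y_2$. If $s=0$, as happens for $r=2$, then $\{y_1,y_2\}=0$. Otherwise, expanding $\{y_1/s,y_2/s\}=0$ shows that $\{y_1,y_2\}$ is a multiple of $\{s\}$ in the Milnor ring, and $\{s,y_3,\dots,y_r\}=0$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbol}]
Let $E=\C(\X)$. We may assume that $a_{i1}=0$ for all $i$ and that the $a_{ij}$ generate $\Z^n$. Indeed, $\X$ is unchanged by translating the supports. It is also unchanged by replacing $\Z^n$ with the lattice they generate, since every homomorphism from that lattice to $\C^*$ extends to $\Z^n$.

The system (\ref{syst}) now has a root $t\in(E^*)^n$, by the classical recovery of a root from the derivatives $R_{ij}=\partial\Res/\partial x_{ij}$ (compare \cite{GKZ}). To see this, let $x$ be a solvable point with root $\tau$. The resultant vanishes on the linear space of all systems with root $\tau$, and differentiating along this space gives
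\[
R_{ij}(x)=\tau^{a_{ij}}R_{i1}(x).
\]
If $R_{i1}$ vanished on $\X$, then every $R_{ij}$ would be divisible by $\Res$, hence zero, contrary to $D_i>0$. So on a dense subset of $\X$ the coordinates of $\tau$ are fixed Laurent monomials in the ratios $R_{ij}/R_{i1}$. These monomials are the required $t_1,\dots,t_n\in E^*$.

Let $J$ be the ideal of $K^M_*(E)$ generated by $\{t_1\},\dots,\{t_n\}$. The terms of $F_i(t)$ have sum zero, so Lemma \ref{sum} gives
\[
\{x_{i1},\dots,x_{ik_i}\}\equiv\{x_{i1}t^{a_{i1}},\dots,x_{ik_i}t^{a_{ik_i}}\}=0\pmod J
\]
for $i=0,\dots,n$. The symbol in the theorem is the product of these $n+1$ elements, so it lies in $J^{n+1}$. Any product of $n+1$ of the $n$ generators of $J$ has a repeated factor, and is therefore killed by $2$.
\end{proof}

The factor $2$ cannot be removed. For $F_0=a+bt$ and $F_1=c+dt$ we have $E=\C(b,d,t)$, and
\[
\{a,b,c,d\}=\{-bt,b,-dt,d\}=\{t,b,t,d\}=\pm\{b,d,t,-1\}.
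\]
The successive tame symbols at $b=0$, $d=0$ and $t=0$ send this element to $-1\in\C^*$, so it is not zero.

\end{document}
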